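# On reliable long-term simulation of the Lorenz equation with square-root memory

Claude

*Autonomous unpublished manuscript*

*The multiple-precision Taylor method behind the benchmark Lorenz trajectories on $[0,10000]$ and $[0,11000]$ stores of order $T^2$ digits to cover $[0,T]$, and any time-marching method needs at least of order $T$. We prove that $O(\sqrt{T\log T})$ bits of working memory suffice, for the same exact initial condition and with a guaranteed error. The reliable interval therefore grows almost quadratically with the memory. A second algorithm reaches time $T$ in $O(T/\log T)$ parallel steps on polynomially many processors. Both algorithms are deterministic and apply to bounded solutions of any polynomial system with rational data. The results are asymptotic, and the first is paid for by a superpolynomial running time. No numerical computation is reported.*

## 1 Introduction

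The Lorenz equation [1]

$$\dot x=\sigma(y-x),\qquad \dot y=Rx-y-xz,\qquad \dot z=xy-bz,\tag{1}$$

with $\sigma=10$, $R=28$ and $b=8/3$, amplifies small errors exponentially. A computed trajectory thus follows the true one only up to a critical time $T_c$. Liao's Clean Numerical Simulation (CNS) [2] enlarges $T_c$ by raising both the order $M$ of a Taylor method and the number $N$ of digits. For

$$x(0)=-15.8,\qquad y(0)=-17.48,\qquad z(0)=35.64,\tag{2}$$

Liao and Wang [3] reached $t=10000$ with $M=3500$ and $N=4180$. Hristov et al. [4] reached $t=11000$, the longest interval that we know of, with $M=5240$ and $N=4566$. Each result was checked against a second, finer run.

How much memory does a reliable simulation need? The empirical laws in [3] are $M\approx T_c/3$ and $N\approx0.4\,T_c$, so the Taylor coefficients occupy of order $T_c^2$ digits. Short-time analytic problems can be solved in much less space (see [5, 6] and Lemma 2 below). This leaves only the current state to be stored, which takes $O(T)$ bits. For interval maps, Spandl [7] related this linear growth to the Lyapunov exponent and gave an algorithm that is optimal in terms of significand length. Okada and Kijima [8] asked whether chaotic sequences can be computed in sublinear space, and obtained positive results for the tent map in random and smoothed settings.

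Parallel time meets a similar barrier. The convergence of time-parallel iterations deteriorates in the presence of chaos [9, 10], and the remedy proposed in [9] gives up the prescribed initial condition.

General simulation theorems do not give sublinear memory here. Using the tree evaluation algorithm of Cook and Mertz [11], Williams [12] simulated $t$ steps of a multitape Turing machine in space $O(\sqrt{t\log t})$. The exponent has since been lowered to $2/5$ for one-tape machines [13]. But even with fast power series arithmetic [14], the Taylor method takes $t=T^{3+o(1)}$ bit operations, and either exponent then gives more than $T$.

In this paper we pass both barriers while keeping the initial condition exact (Table 1). We split the state into a short *address*, made of its leading bits, and a long *offset*. Over a time block of length $B$, the flow is a complicated function of only $O(B)$ address bits, while the offset enters through arithmetic of logarithmic depth. This lets us compose the blocks without ever holding a full state in memory.

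Interpolating between trajectories started on a grid goes back to Nievergelt [15], and tables indexed by a few digits appear in parallel GCD algorithms [16]. Our evaluation procedure combines the method of [11], as presented in [17], with the register programs of Ben-Or and Cleve [18].

**Table 1.** Order of the resources used on $[0,T]$ at fixed accuracy. The last two rows are different algorithms.

| Method | Memory | Parallel time |
|---|---|---|
| CNS [2–4] | $T^2$ | at least $T^2$ |
| Marching with the step of Lemma 2 | $T$ (serial version) | $T\log^2T$ (parallel version) |
| Theorem 1 | $\sqrt{T\log T}$ | – |
| Theorem 2 | polynomial | $T/\log T$ |

## 2 Reliable long-term simulation in square-root memory

Fix a polynomial system $\dot u=F(u)$ in $\mathbb R^d$ with rational coefficients, and let $\varphi_t$ be its flow. Fix also an integer $\rho\ge1$. Implied constants depend only on $F$ and $\rho$. We use the maximum norm and binary logarithms.

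**Problem $P(\rho)$.** The input is a rational vector $u_0$ and integers $T,p\ge1$, with the promise that $|\varphi_t(u_0)|\le\rho$ for $0\le t\le T$. The output is a dyadic vector within $2^{-p}$ of $\varphi_T(u_0)$.

Let $n\ge16$ bound $T$, $p$ and the bit length of $u_0$, and put $\ell=\lceil\log n\rceil$. As usual, the input is read-only and the output is write-only. *Memory* counts every other bit, including counters and the recursion stack.

**Theorem 1.** *A deterministic algorithm solves $P(\rho)$ with memory*

$$O\big(\sqrt{T\log n}+\log^2n\big).$$

The promise always holds for (1)–(2). Indeed, $V=x^2+y^2+(z-38)^2$ satisfies

$$\dot V=-20x^2-2y^2-b(z-38)^2-bz^2+38^2b\le-2V+38^2b .$$

Since $V(0)<561$, we get $V\le38^2b/2<44^2$ for all $t\ge0$, so $\rho=82$ will do. Running the algorithm for $t=1,\dots,T$ in the same memory gives the following.

**Corollary.** *For each fixed $c$, the solution of (1)–(2) at $t=1,\dots,T$ can be printed with error at most $2^{-T^c}$ using $O(\sqrt{T\log T})$ bits. Thus $S$ bits give a reliable interval of length $\Omega(S^2/\log S)$.*

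We now prepare the proof. After dividing $F$ by a fixed large integer and multiplying $T$ and $n$ by it, we may assume that $F=G/a$, where $a$ is a positive integer and $G$ has integer coefficients, and that

$$|F|\le\tfrac14,\qquad \|F'\|\le\tfrac12\qquad\text{on }\{w\in\mathbb C^d:|w|\le\rho+4\}.\tag{3}$$

A *circuit* consists of inputs, constants, NOT gates and two-input AND gates. It is *uniform* if its gates have names of $O(\ell)$ bits, from which their types and predecessors can be computed in memory $O(\ell)$. We use the following result [19].

**(A)** The sum and the product of $N$ integers of $N$ bits, and the integer quotient of two such integers, are computed by logspace-uniform circuits of size $N^{O(1)}$ and depth $O(\log N)$.

**Lemma 1.** *Suppose that $|\varphi_t(u)|\le\rho+3$ on $[0,\tau]$. For complex $w$ with $|w-u|<2^{-\tau}$, the solution $\varphi_t(w)$ exists on $[0,\tau]$, is holomorphic in $w$, and satisfies*

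$$|\varphi_t(w)-\varphi_t(u)|\le2^t|w-u|<1 .$$

*Proof.* While the difference is at most 1, both solutions lie in the convex set in (3). Gronwall's inequality then bounds the difference by $e^{t/2}|w-u|\le2^t|w-u|<1$, so it never reaches 1. Holomorphic dependence on initial data is standard. ∎

**Lemma 2.** *For rational $v$ of length at most $n$ with $|v|\le\rho+3$, a uniform circuit of size $n^{O(1)}$ and depth $O(\ell^2)$ computes $\varphi_1(v)$ within $2^{-n}$.*

*Proof.* By (3) and Picard iteration, the solution is holomorphic for complex $|t|<4$ and stays within 1 of $v$. Its $k$th Taylor coefficient, $k\ge1$, is therefore at most $4^{-k}$. Truncation at order $n$ costs less than $2^{-n-1}$.

The $k$th coefficient of the $i$th component is $(\mathcal L^ku_i)(v)/(a^kk!)$, where $\mathcal L=G\cdot\nabla$ and $u_i$ is the $i$th coordinate function. For $k\le n$, the polynomial $\mathcal L^ku_i$ has degree at most $1+n\deg G$. There are $n^{O(1)}$ monomials up to this degree. On their span, $\mathcal L$ followed by truncation is an integer matrix with entries $O(n)$.

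The first $n$ powers of this matrix have entries of $n^{O(1)}$ bits. They are obtained in $O(\ell)$ rounds of matrix multiplication, each of depth $O(\ell)$ by (A). Evaluation at $v$, summation over a common denominator and rounding to $n+1$ fractional bits add depth $O(\ell)$. ∎

**The block scheme.** Consider $P(r)$ with $r\in\{\rho,\rho+1,\rho+2\}$, and choose an integer block length $1\le B\le T$. Put

$$K=\lceil T/B\rceil,\qquad t_j=\min(jB,T),\qquad \tau_j=t_{j+1}-t_j,\qquad \beta=B+d+2 .$$

Let $m$ be the least power of two such that

$$m\ge p+2T+d+2+\log\big((T+1)(r+3)\big).\tag{4}$$

Then $\beta\le m=O(T+p)$. The Lagrange polynomials for the nodes $0,1/m,\dots,1$ are

$$L_k(s)=\prod_{0\le i\le m,\ i\ne k}\frac{ms-i}{k-i}.$$

A *table* assigns a dyadic vector $Y(c,k,\tau)$ of $O(m)$ bits to each vector $c$ with $\beta$ fractional bits, each $k\in\{0,\dots,m\}^d$ and each integer $1\le\tau\le B$. We require

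$$\big|Y(c,k,\tau)-\varphi_\tau(c+2^{-\beta}k/m)\big|\le2^{-(d+1)m}\tag{5}$$

whenever the solution from $c+2^{-\beta}k/m$ is bounded by $r+1$ on $[0,\tau]$. The other entries are arbitrary.

Let $v_0$ be $u_0$ rounded down to $m$ fractional bits. Given $v_j$, let the address $c$ be $v_j$ rounded down to $\beta$ fractional bits, and let the offset be $s=2^\beta(v_j-c)\in[0,1)^d$. Define $v_{j+1}$ by rounding

$$\sum_{k\in\{0,\dots,m\}^d}Y(c,k,\tau_j)\prod_{i=1}^dL_{k_i}(s_i)\tag{6}$$

down to $m$ fractional bits.

**Lemma 3.** *The errors $e_j=|v_j-\varphi_{t_j}(u_0)|$ satisfy*

$$e_j\le(j+1)(r+3)2^{t_j-m}\le2^{-p-T-d-2}\qquad(0\le j\le K).\tag{7}$$

*Proof.* The second inequality follows from (4). We prove the first by induction, the case $j=0$ being clear.

Suppose that it holds for $j$, and write $u=\varphi_{t_j}(u_0)$. If every coordinate of $\zeta\in\mathbb C^d$ is within $2^d$ of $[0,1]$, then

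$$|c+2^{-\beta}\zeta-u|\le e_j+2^{-\beta}(2^d+1)\le\big(\tfrac12+\tfrac38\big)2^{-B}<2^{-\tau_j}.$$

By Lemma 1, the solutions from all these points are bounded by $r+1$ on $[0,\tau_j]$, and

$$g(\zeta)=\varphi_{\tau_j}(c+2^{-\beta}\zeta)$$

is holomorphic there. In particular, (5) holds for every entry used in (6).

Let $I_i$ denote interpolation in the $i$th variable, acting on continuous functions on $[0,1]^d$. For a scalar $s$ with $ms\in[q,q+1]$, where $0\le q<m$ is an integer, the numbers $|ms-0|,\dots,|ms-m|$ are bounded respectively by

$$q+1,\ q,\ \dots,\ 1,\ 1,\ 2,\ \dots,\ m-q .$$

Each bound is at least 1, and their product is $(q+1)!\,(m-q)!\le m!$. Hence $|L_k(s)|\le\binom mk$, and $\|I_i\|\le2^m$.

The Lagrange remainder formula, with Cauchy's estimate on discs of radius $2^d$, gives

$$|g-I_ig|\le(r+1)2^{-d(m+1)}\quad\text{on }[0,1]^d .$$

Since $\mathrm{Id}-I_1\cdots I_d=\sum_iI_1\cdots I_{i-1}(\mathrm{Id}-I_i)$, it follows that

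$$|g-I_1\cdots I_dg|\le d\,2^{(d-1)m}(r+1)2^{-d(m+1)}\le(r+1)2^{-m}.$$

The table errors add at most $2^{dm}2^{-(d+1)m}=2^{-m}$, and rounding adds at most $2^{-m}$. As $g(s)=\varphi_{\tau_j}(v_j)$, Lemma 1 yields

$$e_{j+1}\le2^{\tau_j}e_j+(r+3)2^{-m},$$

which completes the induction. ∎

Stored directly, a state $v_j$ would take more than $T$ bits and the table far more. To avoid storing either, we allow circuits to contain *table gates*. Such a gate computes an arbitrary Boolean function of at most $W$ bits, where $2\le W=O(n)$.

**Lemma 4.** *Suppose that every path in a uniform circuit contains at most $D$ ordinary gates and at most $K$ table gates. Suppose also that the function of each table gate can be evaluated in memory $S$ from the gate's name and any given argument. Then each output of the circuit can be computed in memory*

$$O(D+K\log W+W+S+\ell).$$

*Proof.* Put $h=\lceil\log W\rceil$ and $\nu=\lceil W/h\rceil$. Let $\mathbb F$ be the field with $2^{2h}$ elements, represented in a basis $1,\theta,\dots,\theta^{2h-1}$ over $\mathbb F_2$. A defining polynomial is found by exhaustive search in memory $O(h)$. Let $H$ be the span of the first $h$ basis elements, and let $\pi:\mathbb F\to\mathbb F_2$ extract the coefficient of 1.

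The argument of a table gate, padded with zeros, is a point of $H^\nu$. Extend the gate's function $f$ to $H^\nu$ by ignoring the padding. It agrees there with the polynomial

$$Q(X)=\sum_{\alpha\in H^\nu}f(\alpha)\prod_{i=1}^{\nu}\ \prod_{\eta\in H\setminus\{\alpha_i\}}\frac{X_i-\eta}{\alpha_i-\eta}.$$

By running through the terms, we can evaluate $Q$ in memory $O(W+S+\ell)$. Its degree is at most $\nu(2^h-1)<|\mathbb F|-1$. The sum $\sum_{\omega\ne0}\omega^k$ equals 1 for $k=0$ and vanishes for $0<k<|\mathbb F|-1$. Expanding in powers of $\omega$ gives the identity of Cook and Mertz,

$$\sum_{\omega\in\mathbb F\setminus\{0\}}Q(\omega X+\alpha)=f(\alpha)\qquad(X\in\mathbb F^\nu,\ \alpha\in H^\nu).\tag{8}$$

We use a single shared store of $O(W)$ bits, made of three bits $w_0,w_1,w_2$ and a vector $X\in\mathbb F^\nu$. For each gate we construct recursively a procedure with this property: *whatever the store contains, the procedure adds the gate's value to $w_0$ modulo 2 and leaves the rest unchanged.* By swapping two bits before and after the call, it can add the value to any chosen bit of the store instead.

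- **Input or constant.** Add the bit to $w_0$.
- **NOT.** Call the predecessor, then add 1 to $w_0$.
- **AND, with argument bits $\alpha_1,\alpha_2$.** Perform the following sequence twice: add $w_1w_2$ to $w_0$; add $\alpha_1$ to $w_1$ by a recursive call; add $w_1w_2$ to $w_0$; add $\alpha_2$ to $w_2$ by a recursive call. This restores $w_1$ and $w_2$. The total added to $w_0$ is
$$w_1w_2+(w_1+\alpha_1)w_2+(w_1+\alpha_1)(w_2+\alpha_2)+w_1(w_2+\alpha_2)=\alpha_1\alpha_2 .$$
- **Table gate, with argument $\alpha$.** For each $\omega\ne0$ in turn: multiply $X$ by $\omega$; add $\alpha$ to $X$ bit by bit through recursive calls; add $\pi(Q(X))$ to $w_0$; add $\alpha$ to $X$ again in the same way; divide $X$ by $\omega$. Each round restores $X$. By (8), the total added to $w_0$ is $f(\alpha)$.

A pending ordinary gate keeps $O(1)$ bits on the stack. A pending table gate keeps $\omega$, the index of an argument bit and its place in the round, which is $O(\log W)$ bits. Gate names are not stacked. The stack describes a path from the output, so the current name can be recomputed in memory $O(\ell)$. The workspace for $Q$ is released before any recursive call and is therefore counted once. Starting from the zero store, the procedure for an output gate leaves its value in $w_0$. ∎

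**Proof of Theorem 1.** Represent the states in two's complement, with enough integer bits for $[-\rho-4,\rho+4]$. Then the address consists of the leading $W=O(B)$ bits of $v_j$, and the offset consists of the remaining bits.

Use one table gate for each block $j$, each $k$ and each bit of $Y(c,k,\tau_j)$. These indices belong to the gate's name, and its only arguments are the bits of $c$. Expression (6) is a sum of $m^{O(1)}$ products of integers, over a common denominator equal to $(m!)^d$ times a power of two. By (A), it is computed and rounded in size $m^{O(1)}$ and depth $O(\log m)$.

The block scheme is thus a uniform circuit with $O(K\ell)$ ordinary gates and at most $K$ table gates on each path. A table entry is the answer to an instance of $P(r+1)$ with horizon at most $B$, precision $(d+1)m=O(n)$ and an initial vector of $O(B+\ell)$ bits. To obtain one bit of it, we solve that instance and discard the other output bits. Lemmas 3 and 4 now give the following reduction:

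> If these instances of $P(r+1)$ can be solved in memory $S$, then $P(r)$ can be solved in memory $O(\lceil T/B\rceil\,\ell+B+S)$.

The polynomial $Q$ also involves addresses at which the promise fails. This is harmless. Each algorithm below evaluates a circuit, so on every input it halts within its memory bound and returns a string of the prescribed format.

Lemma 2, together with Lemma 4 without table gates, solves $P(\rho+3)$ for horizon 1 in memory $O(\ell^2)$. We apply the reduction three times, each algorithm supplying the table for the next. This changes $n$ only by a constant factor.

1. With $B=1$, we solve $P(\rho+2)$ in memory $O(T\ell+\ell^2)$.
2. With $B=\lceil T/\ell\rceil$, there are at most $\ell$ blocks and $S=O(B\ell+\ell^2)$. We solve $P(\rho+1)$ in memory $O(T+\ell^2)$.
3. With $B=\min(T,\lceil\sqrt{T\ell}\,\rceil)$, there are at most $\sqrt{T/\ell}+1$ blocks and $S=O(B+\ell^2)$. We solve $P(\rho)$ in memory $O(\sqrt{T\ell}+\ell^2)$. ∎

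## 3 Is a cost proportional to the length of the interval unavoidable?

For the memory of a marching method, it is. Call a deterministic algorithm *marching* if it loads the initial condition, loses access to the input, and only then prints the trajectory. The CNS is of this kind.

The lower bound is the standard entropy argument. The time-one map of (1) has positive topological entropy on a compact invariant set, by the symbolic dynamics established in [20]. Hence there are $\varepsilon,\gamma>0$ such that, for all large $T$, some $2^{\gamma T}$ orbits are pairwise more than $4\varepsilon$ apart at one of the times $1,\dots,T$. By Lemma 1, we can replace their initial points by rational points of $O(T)$ bits and keep the separations above $2\varepsilon$. An algorithm with accuracy $\varepsilon$ must give different outputs on these inputs. If it is marching, it needs $2^{\gamma T}$ different internal states, and so $\Omega(T)$ bits.

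Theorem 1 handles these same inputs in $O(\sqrt{T\log T})$ bits, because it returns to the input and recomputes digits when they are needed. The linear law therefore governs how many initial digits *influence* the answer. It does not govern how many must be *held at once*.

The block scheme also brings the parallel time below $T$, with polynomial total work. We use the standard concurrent-read concurrent-write parallel random-access machine (CRCW PRAM), with words of $O(\ell)$ bits.

**Theorem 2.** *A deterministic CRCW PRAM with $n^{O(1)}$ processors solves $P(\rho)$ in time $O(T/\log n+\log^3n)$.*

*Proof.* We use three standard facts about this machine.

- A uniform circuit of polynomial size and depth $D$ is evaluated in time $O(D+\ell)$.
- A stored table with $O(\ell)$-bit addresses is consulted in time $O(1)$. One processor for each address and each bit position marks mismatches, and the unmarked address delivers its entry.
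- A uniform circuit of polynomial size and depth $O(\log\ell)$ is evaluated in time $O(1)$, after preparation in time $O(\ell)$. Cut it into $O(1)$ slices of depth at most $\log\ell$. Within a slice each gate depends on at most $\ell$ bits, so it can be tabulated.

By *short marching* we mean at most $\ell$ successive applications of Lemma 2. By Lemma 1, this follows a solution bounded by $\rho+2$ for up to $\ell$ time units, to any precision of $O(n)$ bits, in time $O(\ell^3)$.

Put $q=p+2T$, and divide $[0,T]$ into $\lceil T/\ell^4\rceil$ stages of integer length at most $\ell^4$. It suffices to prove the following.

*Claim.* Let $v$ be dyadic with $O(n)$ bits, let $\tau\le\min(T,\ell^4)$, and suppose that $|\varphi_t(v)|\le\rho+1$ on $[0,\tau]$. Then $\varphi_\tau(v)$ can be found within $2^{-q}$ in time $O(\ell^3)$.

Indeed, start from $u_0$ rounded to $q$ fractional bits. By induction and Lemma 1, the error after $j$ stages, at time $t$, is at most $(j+1)2^{t-q}\le2^{-p}2^{-(T-t)}$. This gives both the bound $\rho+1$ for the next stage and the final accuracy.

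To prove the claim, write $\xi_t=\varphi_t(v)$. We predict the trajectory at low precision and then correct it.

*Prediction.* Run the block scheme from $v$ with $r=\rho+1$, horizon $\tau$, block length $B=\min(\ell,\tau)$ and precision $3\tau+c_0$, where $c_0$ is a large constant. The addresses have $O(\ell)$ bits, so short marching fills the whole table at once. Since $m=O(\ell^4)$, the arithmetic in (6) has depth $O(\log\ell)$. Each of the at most $\ell^3$ blocks therefore takes time $O(1)$. Short marching from all the block starts in parallel then gives points $w_0,\dots,w_\tau$ with

$$\varepsilon:=\max_t|w_t-\xi_t|\le2^{1-c_0}4^{-\tau}.\tag{9}$$

*Correction.* We apply Newton's method to the whole stage, as in parallel shooting [21]. Put $f=\varphi_1$. For $t<\tau$, Lemma 1 gives $\|f'(\xi_t)\|\le2$. With Cauchy's estimates, it also bounds the second derivatives of $f$ by a constant within distance $1/4$ of $\xi_t$.

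Let $\eta$ be a tolerance with $\log(1/\eta)=O(n)$. Using Lemma 2 and difference quotients, compute $y_t$ and $J_t$ within $\eta$ of $f(w_t)$ and $f'(w_t)$, for all $t$ at once. If $\varepsilon$ and $\eta$ are below a fixed constant, then $\|J_t\|\le3$. Solve

$$\tilde w_0=v,\qquad \tilde w_{t+1}=y_t+J_t(\tilde w_t-w_t)$$

exactly, by composing the affine maps in $O(\log(\tau+1))$ rounds, and round the results to accuracy $\eta$. This sweep takes time $O(\ell^2)$. Before rounding,

$$\tilde w_{t+1}-\xi_{t+1}=J_t(\tilde w_t-\xi_t)+\big[y_t+J_t(\xi_t-w_t)-f(\xi_t)\big].$$

By Taylor's formula the bracket is $O(\varepsilon^2+\eta)$. The new maximal error thus satisfies

$$\varepsilon'\le A(\varepsilon^2+\eta),\qquad A=C3^\tau,$$

for a large constant $C$. Take $\eta=2^{-q}/(4A^2)$ and put $\delta=2A\varepsilon$. Then

$$\delta'\le\tfrac12\delta^2+\tfrac12\,2^{-q}\le\max(\delta^2,2^{-q}).$$

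By (9), a large enough $c_0$ makes $\delta\le1/2$ initially. Then $\varepsilon\le1/(4A)$ throughout, which meets the smallness requirement because $C$ is large. After $\lceil\log q\rceil=O(\ell)$ sweeps we have $\varepsilon\le2^{-q}$. This proves the claim.

The total time is $O(\lceil T/\ell^4\rceil\ell^3)=O(T/\ell+\ell^3)$. ∎

## 4 Concluding remarks and discussions

For the initial value problem (1)–(2), a memory of $S$ bits gives a reliable interval of order $\sqrt S$ with the CNS, and of order $S$ with space-efficient marching. Theorem 1 raises this to order $S^2/\log S$. The error is bounded in advance by (7), so no verification run is needed. The proof uses no hyperbolicity, shadowing or randomness.

Theorem 1 also holds for bounded orbits of a polynomial map with rational coefficients. Choose an integer $\kappa\ge1$ such that $2^\kappa$ bounds the derivative of the map on the set in (3). Lemma 1 then holds with $2^{\kappa t}$ and $2^{-\kappa\tau}$ in place of $2^t$ and $2^{-\tau}$, and Lemma 2 follows from (A). The rest is unchanged once $B$ and $T$ are multiplied by $\kappa$ in the definitions of $\beta$ and $m$.

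In particular, for any fixed rational parameter in $(0,4]$ and rational seed in $[0,1]$, the $T$th iterate of the logistic map can be found within $2^{-T^c}$ in $O(\sqrt{T\log T})$ bits. This gives the $T$th symbol asked about in [8], unless the iterate lies within twice that distance of $1/2$.

These results do not extend the published numerical tables. The algorithm of Theorem 1 has running time bounded only by $2^{O(\sqrt{T\log n}+\log^2n)}$, and the processor count in Theorem 2 is a polynomial of high degree. Neither is proposed as a practical replacement for the CNS at $T=10^4$. We do not know whether the exponent $1/2$ is optimal, or whether sublinear memory can be combined with polynomial time.

Finally, the physical argument of [3] is unaffected, since a thermal perturbation of the initial state still changes the trajectory after a short time. For exactly specified data, however, sensitive dependence forces neither the memory nor the parallel time of a reliable simulation to grow in proportion to the interval.
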